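# One first-passage time distribution determines the full counting statistics: Ensemble relations for general currents in quantum Markovian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For open quantum systems with a counter that moves in unit steps, the generators of the full counting statistics and of the first-passage times are known to be related at all times. We extend this relation to steps of arbitrary size and to diffusive measurements, and we then strengthen it from superoperators to measured distributions. Consider a Lindblad equation with a counter that takes bounded integer steps in both directions. For almost every such system, the distribution of the first time at which the counter is positive determines the tilted generator, up to a change of basis, among all models of no larger dimension. One distribution, for one initial state, thus fixes the full counting statistics at all times and the first-passage statistics for all thresholds. The last conclusion also holds for jump operators of any rank, given an irreducible characteristic polynomial, generic dark counts, and a simple condition on the initial state. We prove a corresponding result for homodyne detection. The converse fails: the full counting statistics does not determine the first-passage times.

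## I. INTRODUCTION

A detector that monitors an open quantum system produces a fluctuating record $n_t$, such as the net number of electrons collected in a lead or the integrated output of a homodyne measurement [1]. Such records are usually summarized in one of two ways. The full counting statistics is the distribution $P_t(n)$ of the record at a given time. The first-passage time distribution $\bar P_n(t)$ describes when the record first gets to a given level. If the record only grows, either family of distributions follows from the other by an elementary identity. For two-way currents, that identity is lost.

At long times, the two descriptions have mutually inverse scaled generating functions [2–4]. Menczel *et al.* [5] extended this correspondence to finite times. For Lindblad dynamics with unit steps, they related the eigensystem of the tilted generator to those of the forward and backward first-passage propagators, and they left steps of arbitrary size and diffusive records as open problems. Later work has treated the large deviations [6] and Jordan blocks in one-way counting [7]. Diffusive first-passage times can be computed from a charge-resolved master equation [8].

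A first-passage propagator is a superoperator, and measuring it requires process tomography conditioned on the passage time. It is therefore natural to ask what the histogram of passage times reveals by itself. The closest earlier answers concern other data or systems without internal states. Long-time cumulants determine the characteristic polynomial of the tilted generator, but not the generator [9]. A random walk is determined by the joint law of its first ladder time and height, as conjectured by Chaumont and Doney [10] and proved by Kwaśnicki [11]. Scalar diffusions can be partly reconstructed from exit times [12], and quantum Markov chains can be identified from their entire output state [13].

### Summary of This Work

We have three objectives. First, we extend the correspondence of Ref. [5] to arbitrary real steps, including the overshoot, and to diffusive records. We assume nothing about ranks, steady states, or diagonalizability. The tool is the Wiener–Hopf factorization, which is well known for classical Markov additive processes [14–17] and which we derive here for quantum trajectories.

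Our second and main objective is to show that a single first-passage time distribution determines all the others and the full counting statistics. To our knowledge, this result is new for classical systems as well. The Laplace transform of the distribution is a branch of a multivalued function, and its other branches turn out to contain the matrix elements that the trace appears to have discarded.

Our third objective is to show that the hypothesis behind this result is typical. It holds for almost every system, and it can be enforced by ordinary detector noise.

Section II treats the generators, and Sec. III treats the distributions and applies the results to a driven qubit. We conclude in Sec. IV. Technical parts of the proofs are given in the appendices.

## II. CORRESPONDENCE BETWEEN GENERATORS

### A. Setup

We consider a finite-dimensional Lindblad equation $\partial_t\rho=\mathsf L\rho$. All superoperators act on an invariant space $V$ of dimension $D$, which is spanned by Hermitian operators and contains the initial state $\rho_0$. For $d$ levels, one may take $D=d^2$, or $D=d$ for a classical rate equation. We write $u$ for the trace functional, so that $u\mathsf L=0$ and $u\rho_0=1$.

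For a *jump current*, we have $\mathsf L=\mathsf L_0+\sum_\nu\mathsf J_\nu$. The completely positive map $\mathsf J_\nu$ collects the detected jumps that change the counter by $\nu$, and $\mathsf L_0$ generates the evolution between detections. There are finitely many steps $\nu\neq0$, all in an interval $[-b,a]$ with $a,b\ge0$. The tilted generator is

$$\mathsf L(z)=\mathsf L_0+\sum_\nu z^{-\nu}\mathsf J_\nu ,\tag{1}$$

and $\langle z^{-n_t}\rangle=u\,e^{\mathsf L(z)t}\rho_0$. For noninteger steps, we regard $\ln z$ as the variable.

For a *diffusive current*, we use the linear stochastic master equation [18]

$$d\Lambda_t=\mathsf L\Lambda_t\,dt+\Sigma^{-1}\mathsf M\Lambda_t\,dn_t,\qquad \Lambda_0=1 .\tag{2}$$

Here, $\mathsf M\rho=C\rho+\rho C^\dagger$ describes the measured quadrature, and $\Sigma>0$ is the noise strength. Under a reference measure with expectation $\mathbb E$, the record is a Wiener process of variance $\Sigma t$. For detection efficiencies up to one, $\Lambda_t$ is completely positive, and $u\Lambda_t\rho_0$ is the physical likelihood of the record. Itô's formula gives $\langle e^{-zn_t}\rangle=u\,e^{\mathsf L(z)t}\rho_0$ with

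$$\mathsf L(z)=\mathsf L-z\mathsf M+\tfrac12\Sigma z^2 .\tag{3}$$

The untilted point is $z_*=1$ for jump currents and $z_*=0$ for diffusive ones. By a *model*, we mean a tilted generator together with $u$ and $\rho_0$.

### B. First-Passage Times and Overshoots

Consider the first time at which the counter of a jump current is positive. Let $\mathsf F^{(y)}(s)\rho_0$ be the unnormalized state at that time, restricted to trajectories that land on the value $y$ and Laplace transformed in time. We collect these propagators in

$$\mathsf F(z,s)=\sum_{0<y\le a}z^{-y}\,\mathsf F^{(y)}(s).\tag{4}$$

The following statements hold for every $s>0$ and are proved in Appendix A.

**Statement 1.** *The tilted generator factorizes as*

$$s-\mathsf L(z)=[1-\mathsf F(z,s)]\,\mathsf B(z,s),\tag{5}$$

*where $\mathsf B$ contains only powers $z^y$ with $0\le y\le b$. The first factor and its inverse are absolutely convergent series in nonpositive powers of $z$ for $|z|\ge1$. The second factor and its inverse are such series in nonnegative powers for $|z|\le1$. These properties, with the constant term of the first factor equal to one, determine both factors.*

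**Statement 2.** *For $0<|z|\le1$, we have $\varphi\,\mathsf L(z)=s\varphi$ if and only if $\varphi\,\mathsf F(z,s)=\varphi$. The multiplicities in $z$ and the left Jordan chains also agree.*

**Statement 3.** *Let $\mathsf U_x$ be the part of the series $[1-\mathsf F]^{-1}$ with powers $z^{-y}$, $y\le x$. The analog of Eq. (4) for the first time at which the counter exceeds $x\ge0$ is*

$$\mathsf F_{>x}(z,s)=1-[1-\mathsf F(z,s)]\,\mathsf U_x(z,s).\tag{6}$$

Negative thresholds follow by reversing the sign of the counter. For unit steps, $\mathsf F(z,s)=\mathsf F_1(s)/z$, and Eq. (5) reduces to the central identity of Ref. [5].

### C. Diffusive Currents

Let $T_x$ be the first time at which a diffusive record equals $x>0$. The first-passage propagator is $\mathsf F_x(s)=\mathbb E[e^{-sT_x}\Lambda_{T_x}]$. In Appendix B, we prove the following.

**Statement 4.** *For $s>0$, the propagators form a completely positive semigroup in the threshold,*

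$$\mathsf F_x(s)=e^{x\mathsf G(s)},\tag{7}$$

*and the tilted generator factorizes as*

$$s-\mathsf L(z)=[z-\mathsf G(s)]\,\mathsf B(z,s),\qquad \mathsf B=\mathsf M-\tfrac12\Sigma\,[z+\mathsf G(s)].\tag{8}$$

*The first factor is invertible for $\operatorname{Re}z\ge0$, and the second for $\operatorname{Re}z\le0$.*

Hence, the eigenvalues of $\mathsf G(s)$ are the points in the left half-plane at which $\mathsf L(z)$ has the eigenvalue $s$, and the left eigenvectors coincide.

## III. CORRESPONDENCE BETWEEN DISTRIBUTIONS

### A. Setup

From now on, jump currents have integer steps, and $a,b\ge1$ are integers. We define $\mathsf Q=z^a[s-\mathsf L(z)]$ and $\mathsf A=z^a[1-\mathsf F]$. For diffusive currents, we define $\mathsf Q=s-\mathsf L(z)$ and $\mathsf A=z-\mathsf G$, and we set $a=b=1$. In both cases,

$$\mathsf Q(z,s)=\mathsf A(z,s)\,\mathsf B(z,s),\tag{9}$$

where $\mathsf A$ is a monic matrix polynomial in $z$ of degree $a$, and $\mathsf B$ has degree at most $b$. We often suppress the argument $s$.

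The polynomial $p(z,s)=\det\mathsf Q$ has at most $N=(a+b)D$ roots $z_m(s)$. We call the $aD$ zeros of $\det\mathsf A$ the *forward roots* and denote their index set by $\mathcal I$. The others are the *backward roots*, with index set $\mathcal J$. Riemann surfaces of this kind have been used to compute counting statistics, for example in Ref. [19].

We call a model *regular* if $D\ge2$, there are $N$ distinct nonzero roots $z_m(s)$, and analytic continuation in $s$ realizes every permutation of them. Equivalently, the Galois group of $p$ over $\mathbb C(s)$ is the symmetric group $S_N$. For jump currents, regularity implies that $\mathsf J_a$ and $\mathsf J_{-b}$ are invertible.

For jump currents with $a=b=1$, and only for those, we will also require

$$u\mathsf J_{-1}^{-1}\rho_0\neq0,\qquad p(\kappa_0,0)\neq0,\qquad\text{where }\kappa_0=u\mathsf J_1\mathsf J_{-1}^{-1}\rho_0 .\tag{10}$$

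### B. Correspondence

We can now state the main results. For a jump current, $\bar P_1(t)$ denotes the distribution of the first time at which $n_t\ge1$, with the overshoot and the final state left unobserved.

**Statement 5.** *Consider a regular jump model, which obeys Eq. (10) if $a=b=1$. Suppose that a second jump model, of dimension $D'\le D$ and with integer steps in $[-b,a]$, has the same $\bar P_1(t)$. Then:*

*(i) We have $D'=D$, and at every time $t$ the two models assign the same probability to each ordered sequence of steps. In particular, they have the same full counting statistics and the same first-passage time distributions for all positive and negative thresholds.*

*(ii) If, in addition, $\rho_0$ generates $V$ under products of the maps $\mathsf J_\nu\mathsf J_{-b}^{-1}$ with $\nu\ne0$, then the models differ only by a constant change of basis.*

**Statement 6.** *Consider a regular diffusive model and any threshold $x>0$. A diffusive model of dimension $D'\le D$ with the same distribution of $T_x$ differs from it only by a constant change of basis.*

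No regularity is assumed of the second model in either statement.

To see when regularity holds, we add independent detector noise to the record, so that

$$\mathsf L(z)\to\mathsf L(z)+\epsilon(z).\tag{11}$$

For a jump current, we add Poissonian dark counts at rates $\epsilon_\nu>0$ for the nonzero integers $\nu\in[-b,a]$, which gives $\epsilon(z)=\sum_\nu\epsilon_\nu(z^{-\nu}-1)$. For a diffusive current, we add an offset $v$ and white noise of strength $\delta>0$, which gives $\epsilon(z)=-vz+\delta z^2/2$.

**Statement 7.** *Let $D\ge2$, and let $\det[w-\mathsf L(z)]$ be irreducible as a polynomial in $w$ and $z^{\pm1}$ (in $w$ and $z$ for a diffusive current). Then the noisy model is regular for almost all noise parameters. For a jump current with $a=b=1$, it also obeys Eq. (10) for almost all rates, provided that the noiseless model satisfies*

$$u\mathsf J_{-1}^2\rho_0\neq(u\mathsf J_{-1}\rho_0)^2 .\tag{12}$$

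**Statement 8.** *Fix $d\ge2$, $a,b\ge1$, and $\rho_0$. Among all $d$-level Lindblad models with completely positive $\mathsf J_\nu$, and likewise among all classical ones, all hypotheses of Statement 5 hold outside a set of Lebesgue measure zero.*

Statement 7 allows jump operators of any rank. If the noise parameters are known, the noiseless counting statistics follows on dividing the generating function by $e^{\epsilon(z)t}$. We prove Statements 5 and 6 in the next two sections and Appendices C and D, and Statements 7 and 8 in Appendix E.

### C. Exchanging Two Roots

We use a standard interpolation property of matrix polynomials [20]. Let $\mathsf P(z)$ have degree $q$ and an invertible leading coefficient, and let $\det\mathsf P$ have simple zeros $z_m$ with left null vectors $v_m$.

**(IP)** *A vector polynomial $t(z)$ of degree less than $q$ with $v_mt(z_m)=0$ for all $m$ vanishes.*

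Indeed, $\mathsf P^{-1}t$ has no poles and tends to zero at infinity. It follows that these $qD$ linear conditions are independent, that the $v_m$ span the dual space, and that $\mathsf P$ is fixed by its null vectors and its leading coefficient. The same holds for right null vectors.

Now take a regular model. We view the roots as analytic functions near a large real value of $s$ and let $\mathbb K$ be the field that they generate over $\mathbb C(s)$. Linear algebra below is over this field. The entries of $\mathsf A$ lie in $\mathbb K$, as shown in Appendix C 1. We choose left null vectors $\varphi_m=\varphi(z_m,s)$ of $\mathsf Q(z_m)$, with $\varphi$ a row of the adjugate that does not vanish on the roots. They are then permuted along with the roots.

Applying a permutation to Eq. (9), we obtain a factorization $\mathsf Q=\mathsf A_{\mathcal S}\mathsf B_{\mathcal S}$ for every set $\mathcal S$ of $aD$ roots. By (IP), $\mathsf A_{\mathcal S}$ is the unique monic polynomial of degree $a$ with $\varphi_m\mathsf A_{\mathcal S}(z_m)=0$ for $m\in\mathcal S$. The branches of the function

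$$h(s)=u\,\mathsf A(z_*,s)\,\rho_0\tag{13}$$

are therefore $h_{\mathcal S}=u\mathsf A_{\mathcal S}(z_*)\rho_0$. For jump currents, $1-h(s)$ is the Laplace transform of $\bar P_1(t)$.

For $i\in\mathcal I$, let $r_i$ be a right null vector of $\mathsf A(z_i)$, and define the vector polynomial $t_i(z)=\mathsf A(z)r_i/(z-z_i)$. It satisfies $\varphi_mt_i(z_m)=0$ for all $m\in\mathcal I$ other than $i$. By (IP), the $t_i$ form a basis of the vector polynomials of degree less than $a$. For $j\in\mathcal J$, let $\ell_j=\varphi_j\mathsf A(z_j)$, which is a nonzero left null vector of $\mathsf B(z_j)$.

Let $\mathsf A_{ij}$ and $h_{ij}$ be the branches in which $z_i$ is exchanged with $z_j$. The difference $\mathsf A-\mathsf A_{ij}$ has degree less than $a$ and is annihilated by $\varphi_m$ at the other $aD-1$ forward roots. It therefore equals $t_i(z)\,y$ for some row vector $y$. The remaining condition, $\varphi_j\mathsf A_{ij}(z_j)=0$, reads $(z_j-z_i)\ell_j=(\ell_jr_i)\,y$. Thus $\ell_jr_i\neq0$, and

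$$h-h_{ij}=(z_j-z_i)\,\frac{[u\,t_i(z_*)]\,[\ell_j\rho_0]}{\ell_jr_i}.\tag{14}$$

Neither bracket vanishes. The permutations that preserve $\mathcal I$ fix $\mathsf A$ and act transitively on both $\mathcal I$ and $\mathcal J$. If a bracket vanished for one index, it would therefore vanish for all. Since the $t_i(z_*)$ span $V$ and the $\ell_j$ span its dual, we would get $u=0$ or $\rho_0=0$.

We may thus normalize $u\,t_i(z_*)=1$ and $\ell_j\rho_0=1$, and we arrive at the key identity

$$\boxed{\;\ell_jr_i=W_{ji}\equiv\frac{z_j-z_i}{h-h_{ij}}\;}\tag{15}$$

The right-hand side contains only the roots and the branches of one scalar function. The left-hand side contains all overlaps between the null vectors of the two Wiener–Hopf factors.

### D. Reconstruction

Suppose that two regular models have the same roots, the same set $\mathcal I$, and the same function $h$. Appendices C and D show that this is the case under the hypotheses of Statements 5 and 6. We mark the second model by primes.

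The two models then share the matrix $W$, which has rank $D$ by Eq. (15). Two factorizations of this rank differ by an invertible matrix $\mathsf X(s)$, so that $\ell_j'=\ell_j\mathsf X$ and $r_i'=\mathsf X^{-1}r_i$. By (IP), we have $\mathsf A'=\mathsf X^{-1}\mathsf A\mathsf X$ and $\mathsf B'=\mathsf X^{-1}\mathsf B\mathsf Y$, where the invertible matrix $\mathsf Y(s)$ matches the leading coefficients.

The two normalization conditions give $\rho_0'=\mathsf X^{-1}\rho_0$ and $u'=u\mathsf X$. Finally, trace preservation means that $u\mathsf Q(z_*)=su$, and hence $su'=u'\mathsf Q'(z_*)=su\mathsf Y$. Altogether,

$$\mathsf Q'=\mathsf X^{-1}\mathsf Q\mathsf Y,\qquad\rho_0'=\mathsf X^{-1}\rho_0,\qquad u'=u\mathsf X=u\mathsf Y .\tag{16}$$

For a diffusive current, the coefficient of $z^2$ shows that $\mathsf Y$ is a multiple of $\mathsf X$, and $u\mathsf X=u\mathsf Y$ then gives $\mathsf Y=\mathsf X$. Evaluating Eq. (16) at any one generic value of $s$ proves Statement 6.

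For a jump current, let $\mathsf R=(s-\mathsf L_0)^{-1}$. The probability that the steps up to time $t$ are exactly $\nu_1,\dots,\nu_k$ has the Laplace transform

$$u\,\mathsf R\,\mathsf J_{\nu_k}\mathsf R\cdots\mathsf J_{\nu_1}\mathsf R\,\rho_0 .\tag{17}$$

Equation (16) gives $\mathsf J_\nu'=\mathsf X^{-1}\mathsf J_\nu\mathsf Y$ and $\mathsf R'=\mathsf Y^{-1}\mathsf R\mathsf X$, so this expression is the same for both models. Uniqueness of the Laplace transform proves Statement 5(i).

Furthermore, $\mathsf X^{-1}$ maps any product of the $\mathsf J_\nu\mathsf J_{-b}^{-1}$ applied to $\rho_0$ onto the corresponding primed vector, and neither vector depends on $s$. If these vectors span $V$, then $\mathsf X$ is constant, and so is $\mathsf Y=\mathsf J_{-b}^{-1}\mathsf X\mathsf J'_{-b}$. The coefficient of $s$ in Eq. (16) now gives $\mathsf Y=\mathsf X$, which proves Statement 5(ii).

### E. Limits of the Correspondence

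The two-way character of the current is essential. For a one-way current with unit steps, $\bar P_1(t)=u\mathsf J_1e^{\mathsf L_0t}\rho_0$ does not change if each jump is followed by an arbitrary quantum channel, although the later counts generally do. Some bound on $D'$ is also needed, since a larger model can remember that its first jump was upward and behave arbitrarily afterwards.

Moreover, the two ensembles cannot trade places. Take a classical model with unit steps in a strictly positive steady state $\rho$, and let $\Pi=\operatorname{diag}\rho$. The reversed model $\Pi\,\mathsf L(z)^T\Pi^{-1}$ has the same $P_t(n)$ for all $n$ and $t$, as one sees by transposing $u\,e^{\mathsf L(z)t}\rho$. However, using $\mathsf L\rho=0$, we find

$$\bar P_1(t)=u\mathsf J_1\rho-t\,u\mathsf J_1(\mathsf J_1+\mathsf J_{-1})\rho+O(t^2).$$

The reversal replaces $u\mathsf J_1\mathsf J_{-1}\rho$ by $u\mathsf J_{-1}\mathsf J_1\rho$ and leaves the other terms unchanged. These two numbers already differ for a single level that is filled and emptied at unequal rates.

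### F. Application: Driven Qubit

We consider the qubit of Ref. [5] with a detuning, $H=\Omega\sigma_x+\Delta\sigma_z/2$, where $\Omega,\Delta\neq0$. Emissions at the rate $\gamma_{\rm d}>0$ count as $+1$, and absorptions at the rate $\gamma_{\rm u}>0$ count as $-1$. Writing $\gamma=\gamma_{\rm d}+\gamma_{\rm u}$ and eliminating the coherences, we obtain

$$\det[w-\mathsf L(z)]=f(w)-g(w)\,(\gamma_{\rm u}z+\gamma_{\rm d}/z),\tag{18}$$

with $g=\Omega^2(2w+\gamma)$ and $f=w(w+\gamma)[(w+\gamma/2)^2+\Delta^2]+(2w+\gamma)g$.

The polynomials $f$ and $g$ are coprime, because $f(-\gamma/2)\ne0$. Equation (18) could thus factorize only if its discriminant in $z$, namely $(f+\lambda g)(f-\lambda g)$ with $\lambda=2\sqrt{\gamma_{\rm u}\gamma_{\rm d}}$, were a square. Both coprime factors would then be squares of monic quadratics. The difference of two such squares cannot have degree one, so Eq. (18) is irreducible.

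Since $\mathsf J_{-1}^2=0$, Eq. (12) holds for every initial state except the excited one. For almost all dark count rates, any qubit model with unit steps that reproduces the measured $\bar P_1(t)$ therefore reproduces the full counting statistics at all times. This holds although the noiseless jump operators have rank one.

For a dispersive measurement, we instead take $\mathsf L\rho=-i[H,\rho]+\gamma(\sigma_z\rho\sigma_z-\rho)$ and $C=\sqrt\gamma\,\sigma_z$. With $y=w-\Sigma z^2/2$, we find

$$\det[w-\mathsf L(z)]=(y^2-4\gamma z^2)\,[(y+2\gamma)^2+\Delta^2]+4\Omega^2y(y+2\gamma).\tag{19}$$

As a quadratic in $z$, this polynomial has coprime coefficients, no linear term, and a constant term with a simple zero at $y=0$. It is thus irreducible. For almost every offset and added noise, the passage time through any one threshold determines $\mathsf L$, $\mathsf M$, $\Sigma$, and $\rho_0$ up to a change of basis.

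## IV. CONCLUSION AND PERSPECTIVES

We have extended the finite-time relation between counting statistics and first-passage times to arbitrary steps and to diffusive records. For typical two-way currents, we have then shown that the relation does not require access to the system state: one first-passage time distribution determines the counting statistics, and generically the tilted generator.

These results concern exact distributions. Our proof relies on analytic continuation, which can amplify statistical errors, and we give no stability bound. Its practical content is that a fit of the correct dimension has no inequivalent exact solution. Finding the number of trajectories needed for a given accuracy is a natural next step.

We have also left open the reconstruction problem for incommensurate steps, for records that mix jumps with diffusion, and for noiseless models whose symmetries make the Galois group smaller than $S_N$.

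## APPENDIX A: FACTORIZATION FOR JUMP CURRENTS

Fix $s>0$ and let $\mathsf K_\nu=\mathsf J_\nu\mathsf R$. To a sequence of steps $\omega=(\nu_1,\dots,\nu_k)$ with partial sums $n_1,\dots,n_k$, we assign the weight $z^{-n_k}\mathsf K_\omega$, where $\mathsf K_\omega=\mathsf K_{\nu_k}\cdots\mathsf K_{\nu_1}$.

For $\rho\ge0$, we have $u\rho=s\,u\mathsf R\rho+\sum_\nu u\mathsf K_\nu\rho$. If $\gamma$ bounds the total detection rate, it follows that

$$\sum_\nu u\mathsf K_\nu\rho\le\frac{\gamma}{\gamma+s}\,u\rho .$$

The norm of a completely positive map is bounded by a constant times the trace of its image of the identity. Hence $\sum_\omega\|\mathsf K_\omega\|<\infty$, and all sums below converge absolutely in the stated regions.

Let $\mathsf S(z)$ be the total weight of the sequences, including the empty one, whose partial sums are all nonpositive. Appending one step either preserves this property or completes a first passage. With $\mathsf K(z)=\sum_\nu z^{-\nu}\mathsf K_\nu$, we thus have

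$$\mathsf K\mathsf S=\mathsf S-1+\mathsf F\qquad(|z|=1).\tag{A1}$$

Next, cut a nonempty sequence of this kind at the first maximum of $n_1,\dots,n_k$. The first piece ends at a nonpositive value that is strictly above its earlier partial sums, and which therefore lies in $[-b,0]$. The remainder, measured from the cut, is an arbitrary sequence with nonpositive partial sums. If $\mathsf E(z)$ is the total weight of the possible first pieces, then $\mathsf S=1+\mathsf S\mathsf E$, and so $\mathsf S=(1-\mathsf E)^{-1}$ for $|z|\le1$.

Equation (A1) now gives $1-\mathsf K=(1-\mathsf F)(1-\mathsf E)$. Multiplying by $s-\mathsf L_0$ on the right yields Eq. (5) with $\mathsf B=(1-\mathsf E)(s-\mathsf L_0)$. The identity extends to all $z$, since both factors have bounded exponents.

The series $\sum_k\mathsf F^k$ is the total weight of the sequences that end in a new strict maximum, including the empty one. It inverts $1-\mathsf F$ for $|z|\ge1$.

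For a second factorization with the stated properties, we have $(1-\tilde{\mathsf F})^{-1}(1-\mathsf F)=\tilde{\mathsf B}\mathsf B^{-1}$. The left-hand side is one plus negative powers, while the right-hand side has no negative powers. Both thus equal one, which completes Statement 1.

Statement 2 follows because $\mathsf B$ is analytic and invertible in the region considered. Finally, passing from a maximum at or below $x$ to the next maximum either stays at or below $x$ or exceeds it for the first time. Thus $\mathsf F\mathsf U_x=\mathsf U_x-1+\mathsf F_{>x}$, which is Statement 3.

## APPENDIX B: FACTORIZATION FOR DIFFUSIVE CURRENTS

Complete positivity bounds $\|\Lambda_t\|$ by a constant times the nonnegative martingale $u\Lambda_t\mathbb 1$. Hence, $\mathsf F_x$ is well defined and completely positive. The strong Markov property of the reference Wiener process gives $\mathsf F_{x+y}=\mathsf F_y\mathsf F_x$.

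As $x\to0$, we have $T_x\to0$ almost surely. The contribution to $\mathsf F_x$ from $T_x\le1$ tends to the identity by dominated convergence, since $\mathbb E\sup_{t\le1}\|\Lambda_t\|<\infty$. The rest is bounded by a constant times $\mathbb E[u\Lambda_1\mathbb 1;\,T_x>1]$, which tends to zero. The semigroup is thus continuous, proving Eq. (7).

Since $T_x>0$, we have $u\mathsf F_x\rho<1$ for every state. The positive map $\mathsf F_x$ is therefore a strict contraction in trace norm, and the spectrum of $\mathsf G$ lies in the open left half-plane.

For $t<T_x$, the conditional expectation of $e^{-sT_x}\Lambda_{T_x}$ given the record is $e^{-st}e^{(x-n_t)\mathsf G}\Lambda_t$. The Itô drift of this martingale must vanish, which at $t=0$ gives

$$\mathsf L-s-\mathsf G\mathsf M+\tfrac12\Sigma\,\mathsf G^2=0 .$$

Expanding the product in Eq. (8) shows that the two equations are equivalent.

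Applying the same argument to $-n_t$ produces $D$ roots of $p$ in the open right half-plane, counted with multiplicity. Since $p$ has degree $2D$, these are all the zeros of $\det\mathsf B$.

## APPENDIX C: RECOVERING THE ROOTS FOR JUMP CURRENTS

We show that the two models in Statement 5 have the same roots and the same forward set. They have the same $h$ by assumption. We work near a real value of $s$ that lies beyond all real branch points of both models.

**1. Algebraicity.** This step holds for any model, regular or not, and also for diffusive ones. The product $\mathsf Q^{-1}\mathsf A=\mathsf B^{-1}$ has no poles at the forward roots. This condition is a linear system for the coefficients of $\mathsf A$, with coefficients in the field generated by the roots.

The monic solution of degree $a$ is unique. If $\mathsf Z$ is the difference of two solutions, then $\mathsf A^{-1}\mathsf Z=\mathsf B\mathsf Q^{-1}\mathsf Z$ has no poles and vanishes at infinity. By Cramer's rule, the entries of $\mathsf A$ lie in that field.

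**2. Properties of $W$.** For any regular jump model, Eq. (15) shows that $W$ has the column space $\mathcal X=\{(\ell_j\xi)_j\}$ and the row space $\mathcal Y=\{(yr_i)_i\}$, where $\xi$ and $y$ are arbitrary vectors and covectors. We need three facts.

(a) We have $(1)_j\in\mathcal X$ and $(1-z_i)_i\in\mathcal Y$. These are the normalization conditions, with $\xi=\rho_0$ and $y=u\mathsf A(1)$.

(b) If $b\ge2$, then $(z_j)_j\notin\mathcal X$. Otherwise $\ell_j(\xi-z_j\rho_0)=0$ for some $\xi$ and all $j$, contradicting (IP). If $a\ge2$, then $(1)_i\notin\mathcal Y$. Otherwise $(z_i)_i\in\mathcal Y$ by (a), and the same argument applies to the $r_i$.

(c) If $a=1$, the $r_i$ form a basis with $ur_i=1$. The equation $W\beta=(1)_j$ has a unique solution, given by $\rho_0=\sum_i\beta_ir_i$, and $\sum_i\beta_i=1$.

**3. Permutations that fix $h$.** Let $\mathcal H$ be the group of permutations that preserve $\mathcal I$. It fixes $h$, and we claim that no other permutation does.

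Suppose that a permutation fixes $h$ but does not map the partition $\{\mathcal I,\mathcal J\}$ to itself. It then conjugates some transposition in $\mathcal H$ into one that exchanges a forward with a backward root. The latter would fix $h$, contradicting $h_{ij}\ne h$.

It remains to exclude permutations that swap $\mathcal I$ and $\mathcal J$, which exist only for $a=b$. If one of them fixed $h$, then $h_{\mathcal S}$ would be unchanged on replacing any $\mathcal S$ by its complement.

For $a=b\ge2$, Eq. (15) based on $\mathcal J$ instead of $\mathcal I$ would then yield the matrix $-W^T$. Fact (a) for both matrices would place $(1)_j$ and $(1-z_j)_j$ in $\mathcal X$, contradicting (b).

For $a=b=1$, Statement 2 for the reversed counter gives $\mathsf A_{\mathcal J}=z-\mathsf F_{-1}^{-1}$, where $\mathsf F_{-1}=\mathsf J_{-1}/s+O(s^{-2})$ is the backward propagator. Hence $h_{\mathcal J}=-s\,u\mathsf J_{-1}^{-1}\rho_0+O(1)$ diverges by Eq. (10), whereas $h\to1$. This proves the claim.

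**4. Matching the roots.** By step 3, only the identity fixes all the branches $h_{\mathcal S}$, so they generate $\mathbb K$. By step 1, $h$ also lies in the splitting field $\mathbb K'$ of the second model, and therefore $\mathbb K\subseteq\mathbb K'$.

The degree of $\mathbb K$ is $N!$, while the second model has at most $(a+b)D'\le N$ nonzero roots. It follows that $\mathbb K'=\mathbb K$, that $D'=D$, and that the second model is regular. Its group $\mathcal H'$ fixes $h$ and has the same order as $\mathcal H$, so $\mathcal H'=\mathcal H$.

The actions of the Galois group on the two sets of roots differ by an automorphism of $S_N$. Every such automorphism is inner unless $N=6$. An outer automorphism of $S_6$ maps transpositions to triple transpositions, and three-cycles to double three-cycles. For $N=6$, the group $\mathcal H$ is $S_3\times S_3$ or $S_2\times S_4$. Each contains transpositions and three-cycles, but neither contains both types of image. The automorphism is thus inner in all cases.

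We can therefore label the roots so that $z_m$ and $z_m'$ are permuted alike. Comparing the orbits of $\mathcal H$, either $\mathcal I'=\mathcal I$, or $a=b$ and $\mathcal I'=\mathcal J$.

At a root, $sz^a$ is an eigenvalue of $z^a\mathsf L(z)$, and $sz^{-b}$ is an eigenvalue of $z^{-b}\mathsf L(z)$. Since $\mathsf J_a$ and $\mathsf J_{-b}$ are invertible, the forward roots of both models are of exact order $s^{-1/a}$ as $s\to+\infty$, and the backward roots are of exact order $s^{1/b}$. At finite $s$, no root reaches zero or infinity, because the extreme coefficients of $p$ and $p'$ are nonzero constants.

If $\mathcal I'=\mathcal I$, the symmetric functions of the ratios $z_m'/z_m$ are thus rational functions of $s$ without poles, even at infinity. The ratios are then constant, and they are equal by transitivity. If $\mathcal I'=\mathcal J$, the same argument applies to the products $z_m'z_m$. For some constant $\kappa\neq0$, we have either $z_m'=\kappa z_m$ or $z_m'=\kappa/z_m$.

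**5. The first case.** Here $W'=\kappa W$, and by (a), $\mathcal Y$ contains both $(1-z_i)_i$ and $(1-\kappa z_i)_i$. For $a\ge2$, fact (b) forces $\kappa=1$. For $a=1$, fact (c) gives $\beta'=\beta/\kappa$, and again $\kappa=1$.

**6. The second case.** Here $W'_{ij}=\kappa W_{ji}/(z_iz_j)$. By (a), the row space of $W'$ contains $(1-\kappa/z_j)_j$. Hence $(z_j-\kappa)_j\in\mathcal X$, and facts (a) and (b) force $a=b=1$.

We then have $\mathsf Q=(z-\mathsf F_1)[\mathsf B(0)-z\mathsf J_{-1}]$, so that $\mathsf F_1\mathsf B(0)=\mathsf J_1$. The vector $\xi=\mathsf B(0)\mathsf J_{-1}^{-1}\rho_0$ satisfies $\ell_j\xi=z_j$.

Since $z_i=u\mathsf F_1r_i$, the equation $W'\beta'=(1)_i$ becomes

$$\kappa\sum_j\beta_j'\,\ell_j/z_j=u\mathsf F_1 .$$

Applying both sides to $\xi$ and using $\sum_j\beta'_j=1$ gives $\kappa=\kappa_0$. But $p'(z,s)$ is a constant multiple of $z^Np(\kappa/z,s)$, and trace preservation requires $p'(1,0)=0$. This contradicts Eq. (10), so only the first case occurs.

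## APPENDIX D: RECOVERING THE ROOTS FOR DIFFUSIVE CURRENTS

By Eq. (7), the Laplace transform of the distribution of $T_x$ is

$$u\,e^{x\mathsf G}\rho_0=\sum_{i\in\mathcal I}\alpha_ie^{xz_i},\qquad\alpha_i=\frac{(ur_i)(\varphi_i\rho_0)}{\varphi_ir_i}.\tag{D1}$$

The $\alpha_i$ are nonzero by the transitivity argument below Eq. (14). By Appendix C 1, the second model yields a sum of at most $D'$ such exponentials with algebraic coefficients.

Exponentials of algebraic functions with nonconstant differences are linearly independent over the algebraic functions. To see this, divide a shortest relation by one of its terms and differentiate. The resulting shorter relation must be trivial, so the exponential of a nonconstant algebraic function would be algebraic. That is impossible, since it has an essential singularity at a pole of the exponent.

No difference of two distinct roots of a regular model is constant, because a transposition reverses its sign. Each term in Eq. (D1) must therefore be matched by a separate term of the second model. Thus $D'=D$, and $z_i'=z_i+\delta_i$ with constants $\delta_i$ and $\alpha_i'e^{x\delta_i}=\alpha_i$.

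The irreducible polynomial $p(z-\delta_i,s)$ shares a root with $p'$ and has the same degree, so the two are proportional. Comparing the sums of their roots shows that all $\delta_i$ have a common value $\delta_0$. This value is real, since $\mathsf G$ and $\mathsf G'$ preserve Hermiticity and thus have real traces. From $\sum_i\alpha_i=\sum_i\alpha_i'=1$, we get $e^{x\delta_0}=1$, and so $\delta_0=0$.

The second model is therefore regular, with the same roots and forward set. It also has the same $h=-\sum_i\alpha_iz_i$, as required in Sec. III D.

## APPENDIX E: REGULARITY

We follow the strategy of the uniform position theorem [21]: a doubly transitive group that contains a transposition is the full symmetric group.

Let $\Gamma$ be the irreducible curve $\det[w-\mathsf L(z)]=0$, with $z\neq0$ for jump currents. The roots of the noisy model are the $z$ coordinates of the points at which $\phi=w+\epsilon(z)$ equals $s$. For almost all rates, $\mathsf J_a+\epsilon_a$ and $\mathsf J_{-b}+\epsilon_{-b}$ are invertible. The substitution $w=s-\epsilon(z)$ preserves irreducibility, so there are $N$ distinct roots. The normalization of $\Gamma$ is then an $N$-sheeted branched covering of the $s$ plane.

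**1. Double transitivity.** The pairs of points $(z,w),(\tilde z,\tilde w)\in\Gamma$ with $z\ne\tilde z$ form an irreducible surface. Ordered pairs of distinct roots correspond to the curve

$$\frac{w-\tilde w}{z-\tilde z}+\frac{\epsilon(z)-\epsilon(\tilde z)}{z-\tilde z}=0\tag{E1}$$

on this surface. The noise parameters enter linearly, and one of them, $\epsilon_{-1}$ or $-v$, is the constant term. The curve is thus the preimage of a general affine hyperplane under a morphism whose components include the slope $(w-\tilde w)/(z-\tilde z)$ and either $1/(z\tilde z)$ or $z+\tilde z$.

These two components are algebraically independent. Indeed, the slope has a pole along the curve $z=\tilde z$, $w\ne\tilde w$, which exists because $D\ge2$, while the other component is finite and nonconstant there.

Bertini's theorem states that, for a morphism from an irreducible variety whose image has dimension at least two, the preimage of a general hyperplane is irreducible [22, Thm. 6.3]. Hence, Eq. (E1) defines an irreducible curve for almost all parameters, which means that the monodromy is doubly transitive.

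**2. A transposition.** Write $\phi=\phi_0+\eta z$, where $\eta=\epsilon_{-1}$ or $-v$ and we ignore a constant shift of $s$. The function $d\phi_0/dz$ is not constant, since otherwise $w$ would be a Laurent polynomial in $z$ and $D$ would be one.

For all but finitely many $\eta$, the equation $d\phi_0/dz=-\eta$ thus has solutions, and they are nondegenerate critical points of $\phi$ at smooth points of $\Gamma$. Any other critical points are common zeros of $d\phi_0$ and $dz$, which do not move with $\eta$.

For both kinds, the derivative of the critical value with respect to $\eta$ is $z$. If two critical values agree identically in $\eta$, the points share both $z$ and $\phi$ and hence lie over the same point of $\Gamma$. If one of them moves, that point is smooth and they coincide. For all but countably many $\eta$, some critical value therefore comes from exactly one nondegenerate critical point, and its monodromy is a transposition. This proves regularity.

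**3. The condition (10).** For the noisy model, both quantities in Eq. (10) are rational functions of the rates. It suffices to show that neither vanishes identically.

Let $\mu_k=u\mathsf J_{-1}^k\rho_0$ and $\chi=u(\mathsf J_{-1}+\epsilon_{-1})^{-1}\rho_0$. For large $\epsilon_{-1}$, we have

$$1/\chi-\epsilon_{-1}=\mu_1+(\mu_1^2-\mu_2)/\epsilon_{-1}+O(\epsilon_{-1}^{-2}).\tag{E2}$$

In particular, $\chi\not\equiv0$. As $\epsilon_1\to\infty$ at fixed $\epsilon_{-1}$, we have $\kappa_0/\epsilon_1\to\chi$. The noisy tilted generator at $z=\kappa_0$, divided by $\epsilon_1$, then tends to $\chi(\mathsf J_{-1}+\epsilon_{-1})-1$. This matrix is invertible unless Eq. (E2) is an eigenvalue of $\mathsf J_{-1}$. By Eq. (12), that expression is not constant, which completes Statement 7.

**4. Generic models.** The physical models in Statement 8 form a convex cone with nonempty interior in a real vector space. Its complexification consists of all tuples $(\mathsf L_0,\mathsf J_\nu)$ of $D\times D$ matrices with $u\mathsf L(1)=0$. A proper algebraic subset of this complex space therefore meets the cone in a null set.

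Reducibility of the monic polynomial $\det[w-\mathsf L(z)]$ is a closed algebraic condition. It is a proper one, since a one-way ring of $D$ states with a single counted transition gives the irreducible polynomial $(w+1)^D-1/z$. The failure of Eq. (12) is also a proper algebraic condition, and so is the failure of $\rho_0$ to generate $V$ under $\mathsf J_a\mathsf J_{-b}^{-1}$.

By Statement 7, almost every model thus satisfies the hypotheses of Statement 5 after almost every translation (11). By Fubini's theorem, there are arbitrarily small translations for which almost every model in the translated cone does so. These translated cones exhaust the interior of the original one, which proves Statement 8.
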